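\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathbf{A}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\op}[1]{\mathtt{#1}}
\newcommand{\link}{\mathit{link}}
\newcommand{\key}{\mathit{key}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\SetKwProg{Fn}{Function}{:}{}

\title{In-Place Inversion and Powering of Permutations in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation of $N$ elements is usually stored as the array of its values.
An algorithm on this array is in-place if it uses $O(\log N)$ extra bits and never writes a value outside $\{0,\ldots,N-1\}$, so that no sign or mark bits are available.
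We give a deterministic in-place algorithm that replaces a permutation by its inverse, or more generally by its $k$-th power, in $O(N)$ worst-case time.
This is optimal, and it answers the question of whether $O(N\log^c N)$ time is possible for inversion [Gu\'spiel, 2019].
The best earlier in-place algorithm for inversion takes $O(N^{1+\varepsilon})$ worst-case time [Dudek, Gawrychowski, and Pokorski, 2021], and the best bound with randomization or with $O(\log^2 N)$ extra bits was $O(N\log N)$.
Our algorithm for general powers adapts the in-place chain technique for initializable arrays [Katoh and Goto, 2017].
We also show that, even if the permutation is read-only, it can be applied to another array deterministically and in-place in $N\log^{O(1)}N$ time, where the best earlier bound was again $O(N^{1+\varepsilon})$.
\end{abstract}

\section{Introduction}

Permutations describe how data is rearranged, and programs often have to invert them or apply them.
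Both tasks are easy if every element has a spare bit that records whether it has been visited.
Without these bits, the obvious algorithms take quadratic time.
This paper studies whether the bits are needed for linear time.

Let $[N]=\{0,\ldots,N-1\}$, and let an array $\A[0\ldots N-1]$ store a permutation $\pi$ of $[N]$, that is, $\A[i]=\pi(i)$.
We consider the following operations, where $k$ is any integer of $O(\log N)$ bits, possibly negative.
\begin{itemize}
\item $\op{invert}()$: Replace the content of $\A$ by $\pi^{-1}$.
\item $\op{power}(k)$: Replace the content of $\A$ by $\pi^k$.
\item $\op{leaders}()$: Report exactly one element, the \emph{leader}, of each cycle of $\pi$.
\item $\op{permute}(\X)$: In a second array $\X$, move the item at position $i$ to position $\pi(i)$ for all $i$, using only swaps.
\end{itemize}
The last two operations must leave $\pi$ in $\A$.

We work on a word RAM with words of $\Theta(\log N)$ bits and constant-time arithmetic, including multiplication and division.
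Logarithms are binary.
An algorithm is \emph{in-place} if it uses $O(1)$ words besides its input and every cell of $\A$ holds an element of $[N]$ at all times.
This is the model of~\cite{Guspiel,DGP}, called strictly in-place in~\cite{DGP}.

These problems have been studied for more than fifty years.
Knuth~\cite[Sec.~1.3.3]{Knuth} presents linear-time inversion algorithms by Huang and by Boothroyd, which use the signs of the entries as $N$ extra bits.
Fich, Munro, and Poblete~\cite{FMP} implemented $\op{leaders}$ and $\op{permute}$ for a read-only permutation in $O(N\log N)$ time with $O(\log^2N)$ extra bits.
They also reported an idea of Impagliazzo, which chooses the leaders by a random hash function and gives $O(N\log N)$ expected time in-place.
The idea applies to inversion too~\cite{Guspiel}.
El-Zein, Munro, and Robertson~\cite{EMR} implemented $\op{invert}$ and $\op{power}$ in $O(N\log N)$ worst-case time, with $O(\log^2N)$ and $O(\log^2N+\min\{k\log N,N^{3/4+\varepsilon}\})$ extra bits, respectively.
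Gu\'spiel~\cite{Guspiel} gave the first subquadratic deterministic in-place inversion, which takes $O(N^{3/2})$ time, and asked whether $O(N\log^cN)$ time is possible for some constant $c$.

Text indexing provides an example of the use of inversion.
The suffix array and the inverse suffix array are inverse permutations, and an algorithm that needs them at different times can keep them in a single array~\cite{FIKS}.

\paragraph{Our Contributions}
We answer Gu\'spiel's question with $c=0$, and we do so for all powers.

\begin{theorem}\label{thm:main}
There are deterministic in-place algorithms for $\op{invert}$, $\op{power}(k)$, $\op{leaders}$, and $\op{permute}$ that run in $O(N)$ worst-case time.
\end{theorem}

The time is optimal, since, for example, a cycle of length $N\ge3$ differs from its inverse in every cell.
The algorithm for $\op{invert}$ is short, and Algorithm~\ref{algo:invert} shows all of it.

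One of our tools is the in-place chain technique of Katoh and Goto~\cite{KG}.
They remove the mark bits of an initializable array as follows.
A threshold divides the array into two areas.
The state of a block is read off from whether it is linked across the threshold, and a block that lacks room keeps data in its partner.
Our test for inversion resembles the first half of this idea: a cell at the threshold has been visited exactly when it points across the threshold.
For general powers we use the second half, and chain incompressible blocks to compressible ones to obtain $\Theta(\sqrt N)$ words of working memory inside $\A$.

The algorithms of Theorem~\ref{thm:main} for $\op{leaders}$ and $\op{permute}$ modify $\A$ and then restore it.
This is impossible if $\pi$ is read-only or is computed on demand.
For that setting we use a different method and lose a polylogarithmic factor, whose exponent we have not optimized.

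\begin{theorem}\label{thm:readonly}
If $\pi$ is accessible only through a constant-time oracle for $\pi(i)$, then $\op{leaders}$ and $\op{permute}$ can be performed deterministically with $O(\log N)$ extra bits in $O(N\log^{17}N)$ worst-case time.
\end{theorem}

\paragraph{Recent and Related Works}
\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
Operation & Algorithms & Extra bits & Time\\ \hline\hline
$\op{invert}$ & Folklore~\cite{Knuth} & $N+O(\log N)$ & $O(N)$\\
 & Hashing~\cite{FMP,Guspiel} & $O(\log N)$ & expected $O(N\log N)$\\
 & El-Zein et al.~\cite{EMR} & $O(\log^2N)$ & $O(N\log N)$\\
 & Gu\'spiel~\cite{Guspiel} & $O(\log N)$ & $O(N^{3/2})$\\
 & Dudek et al.~\cite{DGP} & $O(\log N)$ & $O(N^{1+\varepsilon})$\\
 & This paper & $O(\log N)$ & $O(N)$\\ \hline
$\op{power}(k)$ & El-Zein et al.~\cite{EMR} & $O(\log^2N+\min\{k\log N,N^{3/4+\varepsilon}\})$ & $O(N\log N)$\\
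 & This paper & $O(\log N)$ & $O(N)$\\ \hline
$\op{leaders}$, $\op{permute}$ & Hashing~\cite{FMP} & $O(\log N)$ & expected $O(N\log N)$\\
(read-only $\pi$) & Fich et al.~\cite{FMP} & $O(\log^2N)$ & $O(N\log N)$\\
 & Dudek et al.~\cite{DGP} & $O(\log N)$ & $O(N^{1+\varepsilon})$\\
 & This paper & $O(\log N)$ & $O(N\log^{17}N)$\\ \hline
\end{tabular}
\caption{Earlier bounds and ours. Here $\varepsilon>0$ is any constant. All algorithms except hashing are deterministic, and their times are worst-case.}
\label{table:comparison}
\end{table}
To our knowledge, the best deterministic in-place bounds are those of Dudek, Gawrychowski, and Pokorski~\cite{DGP}.
They obtain $O(N^{1+\varepsilon})$ time for any constant $\varepsilon>0$, both for $\op{invert}$ and for read-only $\op{leaders}$.
Table~\ref{table:comparison} compares the results.

Several of our ingredients are known.
The folded form of Section~\ref{sec:simple} is the classical encoding of a permutation by a subexceedant function~\cite{MR}, and decoding it is the inside-out Fisher--Yates shuffle.
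In work on LZ77 factorization, Goto and Bannai~\cite{GB} converted a \emph{single} linked list in-place to its array of nearest smaller values, and K\"arkk\"ainen, Kempa, and Puglisi~\cite{KKP} gave the opposite conversion.
Our tools $\op{fold}$ and $\op{unfold}$ are these two conversions.
What Section~\ref{sec:simple} adds is that a converted cycle marks itself, so that a single scan finds all the cycles.
Chains in which compressed blocks lend their bits also appear in colored choice dictionaries~\cite{Hagerup,KS}.
Theorem~\ref{thm:readonly} derandomizes Impagliazzo's idea.
It concatenates hash functions with short seeds, as do Celis et al.~\cite{CRSW}, fixes the seeds one at a time, as does Nisan~\cite{Nisan}, and uses a pessimistic estimator~\cite{Raghavan} to choose them.
All the proofs we need are included below.

\paragraph{Organization}
Section~\ref{sec:folklore} recalls the algorithm with mark bits.
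Section~\ref{sec:simple} removes the marks and proves Theorem~\ref{thm:main} except for $\op{power}$.
Section~\ref{sec:general} treats general $k$ and completes the proof.
Section~\ref{sec:readonly} proves Theorem~\ref{thm:readonly}.

\section{Folklore Algorithm}\label{sec:folklore}

Given one element of a cycle of length $\ell$, we can reverse the cycle in-place in $O(\ell)$ time, as we would reverse a linked list.
To invert $\pi$, we must do this exactly once for each cycle.
The folklore algorithm keeps a mark bit for every element and moves a threshold $b$ from $0$ to $N-1$.
Its invariant is that an element is marked if and only if its cycle contains an element smaller than $b$.
\begin{itemize}
\item If $b$ is marked, its cycle has been processed, and nothing is done.
\item Otherwise $b$ is the minimum of its cycle. The algorithm reverses the cycle and marks its elements.
\end{itemize}
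This takes $O(N)$ time and $N+O(\log N)$ extra bits.
If we report $b$ instead of reversing its cycle, we obtain $\op{leaders}$.
If we swap $\X[b]$ with $\X[\pi(b)],\X[\pi^2(b)],\ldots,\X[\pi^{\ell-1}(b)]$ in this order, we obtain $\op{permute}$; these swaps work for any choice of the leader $b$.

Observe that the mark of an element is read only when the threshold is at that element.
A substitute for the mark therefore has to be correct only at that moment.

\section{In-Place Algorithm for a Simple Setting}\label{sec:simple}

This section treats $k=-1$.
We store the processed cycles in a form in which no cell points to the right.

Write a cycle as $(x_0,x_1,\ldots,x_{\ell-1})$, where $x_0$ is its minimum.
Let $\link(x_0)=x_0$.
For $j\geq1$, let $\link(x_j)$ be the last element of $x_0,\ldots,x_{j-1}$ that is smaller than $x_j$.
The cycle is stored \emph{plain} if $\A[x_j]=x_{(j+1)\bmod\ell}$ for all $j$, and \emph{folded} if $\A[x_j]=\link(x_j)$ for all $j$.
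In a folded cycle we have $\A[x]\le x$, with equality only at the minimum.
A cycle of length one is both plain and folded.
We use three tools.
\begin{itemize}
\item $\op{reverse}(x)$: Reverse the plain cycle that contains $x$.
\item $\op{fold}(x)$: Fold the plain cycle whose minimum is $x$.
\item $\op{unfold}()$: Given that all cycles of a permutation are folded, make them all plain.
\end{itemize}

\begin{algorithm}[t]
\caption{$\op{invert}()$ and its tools}\label{algo:invert}
\Fn{$\op{invert}()$}{
  \For{$b\leftarrow0$ \KwTo $N-1$}{
    \If{$\A[b]>b$}{$\op{reverse}(b)$; $\op{fold}(b)$\;}
  }
  $\op{unfold}()$\;
}
\Fn{$\op{reverse}(x)$}{
  $p\leftarrow x$; $y\leftarrow\A[x]$\;
  \While{$y\ne x$}{$z\leftarrow\A[y]$; $\A[y]\leftarrow p$; $p\leftarrow y$; $y\leftarrow z$\;}
  $\A[x]\leftarrow p$\;
}
\Fn{$\op{fold}(x)$}{
  $p\leftarrow x$; $y\leftarrow\A[x]$; $\A[x]\leftarrow x$\;
  \While{$y\ne x$}{
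    \lWhile{$p>y$}{$p\leftarrow\A[p]$}
    $z\leftarrow\A[y]$; $\A[y]\leftarrow p$; $p\leftarrow y$; $y\leftarrow z$\;
  }
}
\Fn{$\op{unfold}()$}{
  \For{$b\leftarrow0$ \KwTo $N-1$}{$p\leftarrow\A[b]$; $\A[b]\leftarrow\A[p]$; $\A[p]\leftarrow b$\;}
}
\end{algorithm}

\begin{lemma}[cf.~\cite{GB,KKP}]\label{lem:fold}
Algorithm~\ref{algo:invert} implements $\op{fold}$ and $\op{unfold}$ correctly and in-place.
On a cycle of length $\ell$, $\op{fold}$ takes $O(\ell)$ time and accesses only the cells of that cycle.
The tool $\op{unfold}$ takes $O(N)$ time.
\end{lemma}
\begin{proof}
When the outer loop of $\op{fold}$ reaches $y=x_j$, we claim that the following holds.
The cells of $x_0,\ldots,x_{j-1}$ contain their links, and the other cells are unchanged.
Moreover, the \emph{stack} $p,\A[p],\A[\A[p]],\ldots,x_0$ lists, from last to first, those elements of $x_0,\ldots,x_{j-1}$ that are smaller than all later elements of this sequence.
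This is true for $j=1$.
Every element between $\link(x_j)$ and $x_j$ is larger than $x_j$, so $\link(x_j)$ is on the stack and is its first element smaller than $x_j$.
The inner loop therefore stops at $\link(x_j)$ after popping exactly the stack elements larger than $x_j$.
Then $x_j$ is pushed, which gives the claim for $j+1$.
Each element is popped at most once, so the time is $O(\ell)$.

Before iteration $b$ of $\op{unfold}$, we claim that $\A[0\ldots b-1]$ stores in plain form the cycles obtained by deleting all elements $\ge b$, and that $\A[b\ldots N-1]$ is unchanged.
If $b$ is the minimum of its cycle, then $p=b$, and the iteration adds the cycle $(b)$.
Otherwise $p=\link(b)<b$ is the predecessor of $b$ among the elements $\le b$ of its cycle, and the iteration inserts $b$ just after $p$.
In both cases the claim holds for $b+1$.
\end{proof}

Before iteration $b$ of its main loop, $\op{invert}$ maintains the following two invariants for every cycle $C$ of $\pi$.
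\begin{enumerate}
\item If $\min C<b$, the cells of $C$ store the reverse of $C$ in folded form.
\item If $\min C\ge b$, the cells of $C$ store $C$ in plain form.
\end{enumerate}
Let $C$ be the cycle that contains $b$.
If $\min C<b$, the first invariant gives $\A[b]<b$.
If $\min C=b$, the second gives $\A[b]=\pi(b)\ge b$.
Thus the missing mark of $b$ is set exactly when $\A[b]<b$, and there are three cases.
\begin{itemize}
\item $\A[b]<b$. The cycle has been processed, and nothing is done.
\item $\A[b]=b$. The cycle is $(b)$, which is already reversed and folded.
\item $\A[b]>b$. The cycle is plain and $b$ is its minimum, so we reverse it and fold it.
\end{itemize}
Each case preserves the invariants.
After the loop, $\A$ stores all cycles of $\pi^{-1}$ in folded form, and $\op{unfold}$ makes them plain.
Each cycle is processed at most once, so the total time is $O(N)$.
All values written to $\A$ belong to $[N]$.

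For example, let $\A=(3,4,5,1,0,2)$, whose cycles are $(0,3,1,4)$ and $(2,5)$.
The array becomes $(0,0,5,1,0,2)$ at $b=0$ and $(0,0,2,1,0,2)$ at $b=2$.
Then $\op{unfold}$ produces the inverse $(4,3,5,0,1,2)$.

For $\op{leaders}$ and $\op{permute}$, we omit $\op{reverse}$.
Whenever $\A[b]\ge b$, we report $b$ or perform the swaps of Section~\ref{sec:folklore}, and then fold the cycle.
The final $\op{unfold}$ restores $\pi$.
This proves Theorem~\ref{thm:main} for all operations except $\op{power}$.

\section{In-Place Algorithm for a General Setting}\label{sec:general}

For general $k$, even a single cycle poses a difficulty.
If we redirect $x_j$ to $x_{j+k}$ with two moving pointers, we lose $x_0,\ldots,x_{k-1}$, which are needed at the end.
We will see that $O(\sqrt N)$ words of working memory resolve this.
We obtain them by folding most of the array, since a folded cell near the left end holds a small value and has unused capacity.
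These cells are scattered among cells without unused capacity, and we collect them by chains.
We first describe the chains, and then the algorithm for $\op{power}$.

\paragraph{Working memory from chains}
Let $m=c\ceil{\sqrt N}$ for an integer constant $c$ fixed later, let $M=12m$, and let $D$ be the least integer with $D^3>N$.
Since $MD=O(N^{5/6})$, we may assume $MD\le N$; otherwise $N$ is bounded by a constant and $\A$ can be copied to $O(1)$ words.
We call the cells $\A[0\ldots M-1]$ \emph{low}, and divide them into $2m$ blocks $B_0,\ldots,B_{2m-1}$ of six cells each.
A block is \emph{small} if its six values are less than $M$, and \emph{large} otherwise.

A small block can be stored together with a \emph{tag}, which is a pair of integers in $\{0,\ldots,N\}$.
We write the tag as six digits in base $D$, and store a value $v$ and a digit $d$ in one cell as $v+Md<N$.

\begin{lemma}\label{lem:chain}
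Consider a computation that uses $\A$, $O(1)$ words, and an auxiliary array $\W[0\ldots m-1]$ of integers in $\{0,\ldots,N\}$.
Suppose that at least $m$ blocks are small at all times.
Then the computation can be simulated in-place.
An access to a low cell takes $O(m)$ time, and an access to any other cell of $\A$ or to $\W$ takes $O(1)$ time.
Starting and finishing the simulation take $O(m^2)$ time.
\end{lemma}
\begin{proof}
We write $B_i$ for the content of the $i$-th block as seen by the computation, and \emph{slot} $i$ for the six physical cells.
Indices $i<m$ form the \emph{left area}, and the others form the \emph{right area}.
We maintain three invariants.
\begin{enumerate}
\item A small left block $B_i$ is unchained. Slot $i$ stores $B_i$ with the tag $(i,\W[i])$.
\item A large left block $B_i$ is chained to a small right block $B_j$, which is chained to no other block. Slot $i$ stores $B_j$ with the tag $(j,\W[i])$, and slot $j$ stores $B_i$ without a tag.
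\item An unchained right block $B_j$ is stored in slot $j$ without a tag.
\end{enumerate}
Every left slot has a tag, so $\W[i]$ can be read and written in constant time.
We use two tools for $i<m$ (see Algorithm~\ref{algo:chain} in the Appendix).
\begin{itemize}
\item $\op{release}(i)$: Remove the tag $(j,v)$ from slot $i$, exchange the contents of slots $i$ and $j$, and return $v$. Afterwards $B_i$ and $B_j$ are in their own slots, untagged and unchained.
\item $\op{attach}(i,v)$: Here slot $i$ must hold $B_i$ without a tag. If $B_i$ is small, let $j=i$. Otherwise scan the right area for a slot $j$ whose content is small. Exchange the contents of slots $i$ and $j$, and add the tag $(j,v)$ to slot $i$.
\end{itemize}
The slot of a chained right block holds a large block, so the scan can only find an unchained small block.
Such a block exists.
Indeed, there are $m$ left blocks and at least $m$ small blocks, so there are at least as many small right blocks as large left blocks.
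Each chain uses one block of each kind, and the large left block $B_i$ is not in a chain.
Hence $\op{attach}$ establishes the invariant for $B_i$ in $O(m)$ time.

We start by calling $\op{attach}(i,0)$ for all $i<m$, and finish by calling $\op{release}(i)$ for all $i<m$.
To access a cell of $B_j$, let $i=j$ if $j<m$, and otherwise scan the left tags for a block $B_i$ chained to $B_j$.
If there is none, we access slot $j$ directly.
Otherwise we call $v\leftarrow\op{release}(i)$, access slot $j$, and call $\op{attach}(i,v)$.
Both cases preserve the invariants.
\end{proof}

Unlike in~\cite{KG}, the left slots always carry tags and the right slots never do, so a written value cannot create an unintended chain.
The price is a scan on each access to a low cell.
We can afford this because there will be only $O(m)$ such accesses and $m^2=O(N)$.

\paragraph{The target order}
Consider a cycle $(x_0,\ldots,x_{\ell-1})$ of $\pi$ with minimum $x_0$.
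Let $\kappa=k\bmod\ell\in[\ell]$, $g=\gcd(\kappa,\ell)$, and $\lambda=\ell/g$.
Let $u$ be the inverse of $\kappa/g$ modulo $\lambda$, with $u=0$ if $\lambda=1$.
The extended Euclidean algorithm gives these numbers in-place within $O(\ell)$ time.
Define
\begin{align*}
\sigma(r\lambda+e)&=(r+e\kappa)\bmod\ell &&(0\le r<g,\ 0\le e<\lambda),\\
\tau(j)&=(j\bmod g)\,\lambda+\bigl(\floor{j/g}\,u\bmod\lambda\bigr) &&(0\le j<\ell).
\end{align*}
Since $(r+e\kappa)\bmod\ell=r+g\,((e\kappa/g)\bmod\lambda)$, the maps $\sigma$ and $\tau$ are mutually inverse permutations of $[\ell]$.
Each is evaluated in constant time.
If we cut the sequence $x_{\sigma(0)},\ldots,x_{\sigma(\ell-1)}$ into $g$ consecutive groups of $\lambda$ elements, the groups are the cycles of $\pi^k$ on these elements.
We call $\tau(j)$ the \emph{rank} of $x_j$.
Our task is thus to sort every cycle by rank, and the minimum $x_0$ has rank $0$.

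We do this in three steps.
A \emph{list} is given by its first element and its length.
The cell of each element contains the next element, and the cell of the last element is ignored.

\paragraph{Step 1: Concatenating the cycles}
Write every cycle of $\pi$ starting from its minimum, and concatenate the cycles in decreasing order of their minima.
The resulting sequence $\Lambda$ is the canonical cycle form of $\pi$~\cite[Sec.~1.3.3]{Knuth}.
We call the stretch of $\Lambda$ that comes from one cycle a \emph{piece}.
A piece ends just before the next element that is smaller than its first element, or at the end of $\Lambda$.
The pieces can therefore be recognized while walking along $\Lambda$.

To turn $\A$ into the list $\Lambda$, we fold all cycles as in $\op{leaders}$, set $h\leftarrow0$, and run $\op{unfold}$ with one change: if $\A[b]=b$, we set $\A[b]\leftarrow h$ and $h\leftarrow b$ instead.
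After iteration $b$, the list of length $b+1$ starting at $h$ is the subsequence of $\Lambda$ formed by the elements $\le b$.
This follows by induction.
If $b$ is the minimum of its cycle, all elements before it in $\Lambda$ are larger, so it belongs at the front.
Otherwise it belongs just after $\link(b)$.

We now cut $\Lambda$ into $12$ consecutive \emph{parts}, each containing exactly $m$ elements less than $M$.
A \emph{fragment} is a nonempty intersection of a piece and a part.
For each part we record its first element and its length.
For its first and last fragments we also record the length of the piece and the range of indices $j$ that the fragment covers.
These are $O(1)$ words, and we find them in $O(N)$ time by walking along $\Lambda$.
Finally, we close every part into a cycle, so that $\A$ stores a permutation with $12$ cycles.

\paragraph{Step 2: Sorting the fragments}
For each part $P$ in turn, we do the following.
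\begin{enumerate}
\item Find the minimum of each of the other $11$ cycles, and fold these cycles.
\item Using Lemma~\ref{lem:chain}, sort every fragment of the list $P$ by rank, keeping the order of the fragments. Update the recorded first element of $P$, and finish the simulation.
\item Close $P$ into a cycle again, find its minimum, fold it, and call $\op{unfold}$.
\end{enumerate}
By Lemma~\ref{lem:fold}, items 1 and 3 take $O(N)$ time, and the other $11$ cycles end up as they were.
The computation in item 2 accesses only the cells of $P$.
At most $m$ blocks contain such a cell, and every other low cell $x$ satisfies $\A[x]\le x<M$.
Hence at least $m$ blocks remain small, as Lemma~\ref{lem:chain} requires.

It remains to describe the sorting.
We handle the fragments of $P$ from first to last.
A fragment other than the first and the last is a whole piece, and we find its length by walking to the first element of the next fragment.
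In all cases we thus know that the current fragment is $x_a,\ldots,x_{a'}$ in a piece of length $\ell$, and we know $a$, $a'$, and $\ell$.
Let $s=\ceil{\sqrt\ell}$.
We divide the fragment into at most $s$ \emph{runs} of at most $s$ elements, where $x_j$ belongs to run $\floor{j/s}$.
\begin{itemize}
\item For each run in turn, copy its pairs $(\tau(j),x_j)$ to $\W$ and remember the element following the run. Sort the pairs by a two-pass radix sort in base $s$. Relink the run in sorted order, and store its first element in a table of $s$ entries in $\W$.
\item For $t=0,\ldots,\ell-1$, compute $j=\sigma(t)$. If $a\le j\le a'$, remove the first remaining element of run $\floor{j/s}$ and append it to the output list. This element is $x_j$, because the run is sorted and its elements of smaller rank have been removed.
\end{itemize}
The output list replaces the fragment in $P$.
The procedure uses $O(s)$ entries of $\W$, and we fix $c$ so that $m$ entries suffice.
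It makes $O(\ell)$ steps and accesses each cell of the fragment $O(1)$ times.
A piece has at most one fragment in $P$, so all fragments together need $O(N)$ steps, of which $O(m)$ access low cells.
By Lemma~\ref{lem:chain}, item 2 takes $O(N+m^2)=O(N)$ time.

\paragraph{Step 3: Merging the fragments}
We concatenate the $12$ parts into one list again.
Every piece occupies the same positions as in $\Lambda$, and it still starts with its minimum because the minimum has rank $0$.
So the pieces can still be recognized.

We handle them from first to last.
Walking along a piece gives its length $\ell$, the first element of the next piece, and the first elements and index ranges of its at most $12$ fragments.
For $t=0,\ldots,\ell-1$, we remove the first remaining element of the fragment whose range contains $\sigma(t)$.
As above, this element is $x_{\sigma(t)}$.
We link the removed elements in this order, closing a cycle after every $\lambda$ of them.
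This uses $O(1)$ words and $O(\ell)$ time.

After the last piece, $\A$ stores $\pi^k$.
All three steps run in-place in $O(N)$ time, which completes the proof of Theorem~\ref{thm:main}.

\section{In-Place Algorithm for a Read-Only Setting}\label{sec:readonly}

We now cannot write to $\A$, so chains are unavailable.
Instead, we search for an order of the elements under which the naive test for the minimum of a cycle is fast.
Let $L=\ceil{\log N}$.
As before, we may assume that $N$ is larger than a suitable constant.

For a total order $\prec$ on $[N]$, let $d(x)$ be the least $d\ge1$ with $\pi^d(x)\preceq x$.
It is at most the length of the cycle of $x$, and $x$ is the $\prec$-minimum of its cycle if and only if $\pi^{d(x)}(x)=x$.
We call the order \emph{$R$-good} if
\[
\sum_{x\in[N]}\min\{R,d(x)\}\le12NL^4 .
\]
Every order is $1$-good, and a $2^L$-good order lets us find all cycle minima with $O(NL^4)$ comparisons.
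We will use an $R$-good order to construct a $2R$-good one, and repeat this $L$ times.

\paragraph{Orders with short descriptions}
Let $K=L^2$, let $p$ be a prime in $[L^3,2L^3]$, and let $q=K/p$, so that $1/(2L)\le q\le1/L$.
Let $f_x$ be the polynomial over $\mathbb{Z}_p$ whose coefficients are the $L$ bits of $x$.
A \emph{seed} $(z,a,a')\in\mathbb{Z}_p^3$ defines the function
\[
h(x)=\begin{cases}0&\text{if }(af_x(z)+a')\bmod p<K,\\ 1&\text{otherwise.}\end{cases}
\]
Choose the seed uniformly, and let $x\ne y$.
Then $f_x(z)=f_y(z)$ with probability at most $L/p\le L^{-2}$, and for every other $z$ the values $h(x)$ and $h(y)$ are independent.
Hence $\Pr[h(x)=0]=q$ and $\Pr[h(x)=h(y)=0]\le q^2+qL^{-2}$.
For any set $S$ of $K$ elements, Chebyshev's inequality gives
\begin{equation}\label{eq:miss}
\Pr[h(x)=1\text{ for all }x\in S]\le\frac{Kq+K^2qL^{-2}}{(Kq)^2}=\frac{2}{qL^2}\le\frac4L .
\end{equation}

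Let $T$ be the least integer with $(L/5)^T\ge N$.
Then $T=O(L/\log L)$, and $8T\le L$ for large $N$.
Given seeds for $h_1,\ldots,h_T$, let $\key_t(x)=(h_1(x),\ldots,h_t(x))$, where keys are compared lexicographically.
The seeds describe the order that compares elements by $\key_T$ and breaks ties by value.
The description has $O(T\log p)=O(L)$ bits, a key fits in a word, and a key is computed in $O(L^2)$ time.
All our orders have this form.

\paragraph{Segments from the old order}
We use the old order only to enumerate long stretches of the cycles.

\begin{lemma}\label{lem:segments}
An $R$-good order determines a partition of the cycles into paths, called \emph{segments}, each of which is a whole cycle or has more than $R$ elements.
Their first elements and lengths can be enumerated with $O(1)$ words in $O(NL^6)$ time.
\end{lemma}
\begin{proof}
Call $x$ a \emph{candidate} if $x\preceq\pi^i(x)$ for all $1\le i\le R$.
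This is tested with $\min\{R,d(x)\}$ comparisons.
Call a candidate $x$ a \emph{cut point} if no candidate other than $x$ occurs among $\pi(x),\ldots,\pi^R(x)$.
Every cycle has a candidate, namely its $\prec$-minimum.
Its $\prec$-largest candidate is a cut point, since any other candidate within the next $R$ steps would be larger.
A segment starts at a cut point and ends just before the next one, so the segments have the stated lengths.

To test whether a candidate is a cut point, we walk to the next candidate, testing each element on the way.
These walks are disjoint, so testing all elements for being cut points takes $O(NL^4)$ comparisons.
We scan $[N]$ for cut points and walk from each of them to the next, which tests every element twice.
\end{proof}

For each segment, of length $\mu$ say, and each \emph{level} $j=0,\ldots,\ceil{\log\mu}$, we divide the segment into consecutive \emph{intervals} of $2^j$ elements, where the last one may be shorter.
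An interval $U$ of level $j$ has weight $w(U)=2^j$.
The weights of one level of the segment sum to at most $\mu+2^j\le3\mu$, so
\begin{equation}\label{eq:weight}
\sum_Uw(U)\le3N(L+1)\le6NL .
\end{equation}

Now consider any new order, and let $d$ refer to it.
An element of $U$ is a \emph{record} of $U$ if it is smaller than all later elements of $U$.
Let $\rho(U)$ be the number of records. Then
\begin{equation}\label{eq:records}
\sum_x\min\{2R,d(x)\}\le2\sum_Uw(U)\rho(U).
\end{equation}
To see this, let $j$ be the largest level at which $x$ is a record of its interval; level $0$ always qualifies.
If $j$ is not the top level of the segment, then $d(x)<2^{j+1}$.
If it is, then $2^j\ge\mu$, and either $\mu>R$, or the segment is a whole cycle and $\mu\ge d(x)$.
In all cases $\min\{2R,d(x)\}\le2\cdot2^j$.

\paragraph{Choosing the new order}
We fix $h_1,\ldots,h_T$ one at a time.
After $t$ rounds, an element of $U$ \emph{survives} if its $\key_t$ is at most that of every later element of $U$.
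A \emph{class} of $U$ is a maximal nonempty set of survivors with the same $\key_t$.
For $t=0$, the whole of $U$ is one class.
For $t=T$, every record survives.

A survivor of round $t+1$ is also a survivor of round $t$.
Moreover, if $x$ survives round $t$, so does every later element of $U$ with the same $\key_t$.
Hence a survivor $x$ of round $t$ survives round $t+1$ exactly when $h_{t+1}(x)\le h_{t+1}(y)$ for all later $y$ in its class.
A class of size $s$ is therefore replaced by at most two classes.
One consists of its $Y$ elements with $h_{t+1}=0$.
The other consists of its $Z$ elements after the last of these, where $Z=s$ if $Y=0$.
We have $Y+Z\le s$.
For a uniform seed, $\mathbb{E}[Y]\le s/L$.
If $s>K$, applying~\eqref{eq:miss} to the last $K$ elements of the class gives $\Pr[Z>K]\le4/L$.

Define
\[
\varphi_r(s)=\begin{cases}s&\text{if }s\le K,\\ (2r+1)K+(5/L)^rs&\text{if }s>K,\end{cases}
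\qquad
\Phi_t=\sum_Uw(U)\sum_{C}\varphi_{T-t}(|C|),
\]
where $C$ ranges over the classes of $U$ after $t$ rounds.

\begin{lemma}\label{lem:potential}
For every $t<T$ and all $h_1,\ldots,h_t$, some seed for $h_{t+1}$ gives $\Phi_{t+1}\le\Phi_t$.
\end{lemma}
\begin{proof}
Let $r=T-t$.
It suffices to show $\mathbb{E}[\varphi_{r-1}(Y)+\varphi_{r-1}(Z)]\le\varphi_r(s)$ for every class.
If $s\le K$, this follows from $Y+Z\le s$.
Otherwise let $\alpha=(2r-1)K\ge K$ and $\beta=(5/L)^{r-1}$.
We always have $\varphi_{r-1}(Y)\le\alpha+\beta Y$.
Also, $\varphi_{r-1}(Z)$ is at most $K$ if $Z\le K$, and at most $\alpha+\beta s$ otherwise.
The expectation is thus at most
\[
\alpha+\frac{\beta s}{L}+K+\frac4L(\alpha+\beta s)\le\alpha+2K+\frac5L\beta s=\varphi_r(s),
\]
where $4\alpha/L\le K$ holds because $8T\le L$.
\end{proof}

In each round we try all $p^3$ seeds and keep one that minimizes $\Phi_{t+1}$.
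For $s\le N$ we have $\varphi_T(s)\le(2T+1)K+1\le L^3$, so \eqref{eq:weight} and Lemma~\ref{lem:potential} give
\[
\Phi_T\le\cdots\le\Phi_0\le6NL^4 .
\]
Since $\varphi_0(s)\ge s$, we have $\sum_Uw(U)\rho(U)\le\Phi_T$.
By~\eqref{eq:records}, the new order is $2R$-good.

\paragraph{Time and space}
To compute $\Phi_{t+1}$ for a trial seed, we enumerate the segments by Lemma~\ref{lem:segments}, and walk along each segment once per level to enumerate its intervals.
We then list the classes of an interval $U$ from first to last.
One scan of the remaining suffix of $U$, initially all of $U$, finds the least $\key_{t+1}$, its number of occurrences, and its last occurrence.
These occurrences form the next class, and no other element of the suffix before the last occurrence survives.
We continue after that occurrence.

This takes $O(1)$ words and at most $|U|\le w(U)$ key computations per class.
For every trial seed, $U$ has at most twice as many classes as it had after round $t$, and each of those contributes at least $w(U)$ to $\Phi_t$.
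So there are at most $2\Phi_t=O(NL^4)$ key computations, and a trial takes $O(NL^6)$ time.
The arithmetic is exact, because $L^T=N^{O(1)}$ and $L^T\Phi_{t+1}$ is an integer of $O(L)$ bits.

There are $O(L^9)$ trials per round, $T\le L$ rounds per order, and $L$ orders to construct.
The total time is $O(NL^{17})$.
Only the old and the new order are stored at any moment, so the space is $O(L)$ bits.
The last order gives the leaders, and the swaps of Section~\ref{sec:folklore} give $\op{permute}$.
This proves Theorem~\ref{thm:readonly}.

\newpage
\section*{Appendix}

\begin{algorithm}[H]
\caption{Tools for Lemma~\ref{lem:chain}}\label{algo:chain}
\Fn{$\op{release}(i)$}{
  $(j,v)\leftarrow$ the tag of slot $i$\;
  reduce the six cells of slot $i$ modulo $M$\;
  exchange the contents of slots $i$ and $j$\;
  \Return $v$\;
}
\Fn{$\op{attach}(i,v)$}{
  $j\leftarrow i$\;
  \If{slot $i$ contains a value $\ge M$}{
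    $j\leftarrow m$\;
    \lWhile{slot $j$ contains a value $\ge M$}{$j\leftarrow j+1$}
  }
  exchange the contents of slots $i$ and $j$\;
  add the tag $(j,v)$ to slot $i$\;
}
\Fn{$\op{accessLow}(x)$}{
  $j\leftarrow\floor{x/6}$; $i\leftarrow j$\;
  \lIf{$j\ge m$ and the tag of some slot $i'<m$ starts with $j$}{$i\leftarrow i'$}
  \lIf{$i<m$}{$v\leftarrow\op{release}(i)$}
  perform the requested read or write on $\A[x]$\;
  \lIf{$i<m$}{$\op{attach}(i,v)$}
}
\end{algorithm}

\end{document}
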